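\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Preserving functions on products]{A short proof of the continuity of
preserving functions on products of ordered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function is called \emph{preserving} if it takes compact sets to compact
sets and connected sets to connected sets. Gerlits, Juh\'asz, Soukup and
Szentmikl\'ossy showed that every preserving function from a product of
connected linearly ordered spaces into a regular space is continuous. We give
a direct proof: near a point of discontinuity, repeated subdivision of boxes
produces a convergent sequence whose image contradicts the preservation of
compactness. We also give a short proof of the general product theorem from
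which those authors derived the result.
\end{abstract}
\maketitle

A function $f:X\to Y$ between topological spaces is \emph{preserving} if
$f(C)$ is compact for each compact $C\subset X$ and connected for each
connected $C\subset X$. All continuous functions have this property, and one
would like to know when no others do. For real functions of a real variable
this goes back to Rowe \cite{Rowe}. McMillan \cite{McM} proved it for
functions from a locally connected Fr\'echet Hausdorff space into a Hausdorff
space; see \cite{BBBG} for another proof in the strongly Fr\'echet case and
\cite{JvM} for later developments.

Following Gerlits, Juh\'asz, Soukup and Szentmikl\'ossy \cite{GJSS}, we write
$Pr(X,T_3)$ if all preserving functions from $X$ to regular spaces are
continuous. Their main theorem says that $Pr(X,T_3)$ holds for every product
$X$ of connected linearly ordered spaces. Their proof, the only one known to
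us, has four stages. They establish sequential continuity at ``sequentially
connectible'' points, and upgrade it to continuity at ``$s$ points'' by an
argument with components. They then use a topological game, monotone
strategies and a diagonal argument to find $s$ points in $\Sigma$-products.
Finally, they pass from a $\Sigma$-product to the whole product.

Our proof replaces these stages by a single recursion. It builds one sequence
that is eventually monotone in each coordinate, and therefore converges, while
its values are distinct and alternate between two open sets with disjoint
closures. The individual devices are old. That such a sequence cannot exist is
a lemma of McMillan, on which \cite{GJSS} also rests. Adjoining limit points
to a connected set before applying $f$ is the idea of a lemma of Pervin and
Levine \cite{PL}. Points of finite support are a standard tool for continuity
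on products, see Mazur \cite{Maz} and Noble \cite{Nob}, and the subdivision is
modelled on the bisection proof of the Bolzano--Weierstrass theorem.

In \S 1 we prove three elementary lemmas, and in \S 2 the main theorem. In
\S 3, which is not needed for the main theorem, we deduce the general product
theorem of \cite{GJSS} from the same lemmas.

Regular spaces are assumed to be $T_1$, and linearly ordered spaces carry the
order topology. An \emph{interval} is any order-convex set, possibly a
singleton. We use the following textbook facts (see \cite{Eng}). Products of
connected sets are connected, and so are unions of connected sets with a
common point. A set lying between a connected set and its closure is
connected. In a connected linearly ordered space all intervals are connected,
and every bounded monotone sequence converges, to its supremum or infimum.

\section{Three lemmas}

The first lemma turns connectedness into a supply of distinct values.

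\begin{lemma}\label{inf}
If a connected subset $K$ of a $T_1$ space meets both an open set $V$ and its
complement, then $K\cap V$ is infinite.
\end{lemma}

\begin{proof}
Otherwise $K\cap V$ is a non-empty proper clopen subset of $K$.
\end{proof}

The second is the only place where the preservation of compactness is used.

\begin{lemma}[McMillan \cite{McM}]\label{seq}
Let $f$ be a preserving function into a Hausdorff space. If $x_n\to x$ and the
values $f(x_n)$ are pairwise distinct, then $f(x_n)\to f(x)$.
\end{lemma}

\begin{proof}
Suppose that $N=\{n:f(x_n)\notin G\}$ is infinite for some open $G\ni f(x)$.
For every $M\subset N$ the set
\[
E_M=\{f(x_n):n\in M\}=f\bigl(\{x\}\cup\{x_n:n\in M\}\bigr)-G
\]
is compact, hence closed. So $E_N$ is an infinite compact space all of whose
subsets are closed, which is impossible.
\end{proof}

The third is the only place where regularity is used.

\begin{lemma}\label{sep}
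If a function $f$ into a regular space $Y$ is discontinuous at $p$, then there
are open sets $V_0,V_1\subset Y$ with disjoint closures such that
$f(p)\in V_0$ and $p\in\overline{f^{-1}(V_1)}$.
\end{lemma}

\begin{proof}
Take an open $G\ni f(p)$ with $p\in\overline{f^{-1}(Y-G)}$. Choose open sets
$V_0$ and $W$ with $f(p)\in V_0$, $\overline{V_0}\subset W$ and
$\overline W\subset G$, and put $V_1=Y-\overline W$.
\end{proof}

\section{Products of ordered spaces}

\begin{theorem}[\cite{GJSS}]\label{main}
If $X=\prod\{X_s:s\in S\}$ is any product of connected linearly ordered
spaces, then $Pr(X,T_3)$ holds.
\end{theorem}

\begin{proof}
Suppose that a preserving function $f$ from $X$ into a regular space is
discontinuous at $p$. Take $V_0,V_1$ from Lemma \ref{sep} and put
$A=f^{-1}(V_1)$. Let $T(x)=\{s:x(s)\ne p(s)\}$, and let $D$ be the set of
those $x\in X$ for which $T(x)$ is finite.

A \emph{box} is a product $B=\prod_s B(s)$ of intervals with $B(s)=X_s$ for
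all but finitely many $s$. Call $B$ \emph{bad} if $p\in\overline{A\cap B}$.
Thus $X$ is bad, and whenever a bad box is split into finitely many boxes, one
of them is bad.

\smallskip
\noindent\textbf{Claim.} \emph{If $B$ is bad, then $f(B\cap D)$ has infinitely
many points in each of $V_0$ and $V_1$.}
\smallskip

The set $B\cap D$ is dense in $B$, because $B$ restricts only finitely many
coordinates. It is connected, because together with any $x$ and $y$ it
contains the product of the closed intervals between $x(s)$ and $y(s)$. Pick
$a\in A\cap B$. As $p,a\in\overline B$, the set $(B\cap D)\cup\{p,a\}$ is
connected. Its image is connected and contains $f(p)\in V_0$ and
$f(a)\in V_1$, so by Lemma \ref{inf} it has infinitely many points in each
$V_i$. Discarding $f(p)$ and $f(a)$ proves the Claim.

\smallskip
We now define bad boxes $X=B_0\supset B_1\supset\cdots$ and points
$x_n\in B_n\cap D$. Given $B_n$, use the Claim to choose $x_n$ so that
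$f(x_n)$ differs from all earlier values and lies in $V_0$ if $n$ is even, in
$V_1$ if $n$ is odd. For each $s\in T(x_n)$, cut $X_s$ into five pieces: the
singletons $\{x_n(s)\}$ and $\{p(s)\}$, the open interval between them, and
the two (possibly empty) open rays beyond them. Since $T(x_n)$ is finite,
these cuts split $B_n$ into finitely many boxes. Let $B_{n+1}$ be a bad one.

We check that $x_n(s)$ converges for each $s\in S$. This is clear if
$x_n(s)=p(s)$ for all large $n$. Otherwise fix $m$ with $s\in T(x_m)$. The
interval $B_{m+1}(s)$ contains $x_n(s)$ for all $n>m$, so it is not
$\{p(s)\}$. Hence it lies strictly on one side of $p(s)$, say on the left. For
$n>m$ we then have $x_n(s)<p(s)$, so $X_s$ is cut at step $n$ too. Now
$B_{n+1}(s)$ lies to the left of $p(s)$ and, $B_{n+1}$ being bad, has $p(s)$
in its closure. The only piece that can contain it is therefore
$(x_n(s),p(s))$, and so
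\[
x_n(s)<x_{n+1}(s)<p(s)\qquad\text{for all }n>m.
\]
Being eventually increasing and bounded, $x_n(s)$ converges.

Thus $x_n$ converges to some $q\in X$, possibly different from $p$. By Lemma
\ref{seq} we have $f(x_n)\to f(q)$. But these values alternate between $V_0$
and $V_1$, so $f(q)\in\overline{V_0}\cap\overline{V_1}=\emptyset$, a
contradiction.
\end{proof}

\section{The general product theorem}

In \cite[\S 3]{GJSS}, Theorem \ref{main} is a corollary of a theorem about
factors with the following two properties. For sets $C_n$, the notation
$C_n\to x$ means that each neighbourhood of $x$ includes $C_n$ for all but
finitely many $n$.

\begin{definition}[\cite{GJSS}]
A space is \emph{sequentially connectible}, or $SC$, if whenever $x_n\to x$
there are an infinite $N\subset\omega$ and connected sets
$C_n\supset\{x_n,x\}$, $n\in N$, with $C_n\to x$.

A space is \emph{winnable} at a point $p$ if there is a function $\sigma$ (a
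\emph{winning strategy}), assigning a neighbourhood of $p$ to each finite
sequence of points, such that every sequence satisfying
$x_n\in\sigma(x_0,\dots,x_{n-1})$ for all $n$ has a convergent subsequence.
\end{definition}

The lemmas of \S 1 also yield this theorem directly. Here we keep two ideas of
the original proof: the points are taken from distinct components, and all
their subsequences are made to obey the strategies. The preliminary theorems
on sequential continuity, $s$ points and $\Sigma$-products can again be
dispensed with.

\begin{theorem}[\cite{GJSS}]\label{general}
Let $X=\prod\{X_s:s\in S\}$, where each $X_s$ is connected, locally connected
and $SC$. If $p\in X$ and each $X_s$ is winnable at $p(s)$, then every
preserving function $f$ from $X$ into a regular space is continuous at $p$.
\end{theorem}

\begin{proof}
Suppose not, and define $V_0$, $V_1$, $A$, $T(x)$ and $D$ as in \S 2. First,
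$p\in\overline{A\cap D}$. Indeed, let $U$ be a basic open neighbourhood of $p$
with connected factors, and pick $a\in A\cap U$. The set $U\cap D$ is dense in
$U$. It is connected, being the union of the connected sets
$\{x\in U:T(x)\subset F\}$, $F$ finite, all of which contain $p$. Lemma
\ref{inf}, applied to the image of $(U\cap D)\cup\{a\}$, shows that
$f(U\cap D)$ meets $V_1$.

Put $P=X-f^{-1}(V_0)$, and for $x\in A$ let $K(x)$ be the component of $x$ in
$P$. Then $p\notin\overline{K(x)}$, since otherwise $f(K(x)\cup\{p\})$ would
be a connected set with exactly one point in $V_0$, contrary to Lemma
\ref{inf}.

Fix a winning strategy $\sigma_s$ at $p(s)$ for each $s$, and recursively
choose $x_n\in A\cap D$ so that
\begin{enumerate}
\item $x_n\notin K(x_k)$ for all $k<n$;
\item $x_n(s)\in\sigma_s(x_{k_1}(s),\dots,x_{k_r}(s))$ whenever
$s\in\bigcup_{k<n}T(x_k)$, $r\ge0$ and $k_1<\dots<k_r<n$.
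\end{enumerate}
This is possible because each of these finitely many conditions on $x_n$ holds
throughout a neighbourhood of $p$.

Let $T=\bigcup_n T(x_n)$. If $s\in T(x_m)$, then by (2) every subsequence of
$\langle x_n(s):n>m\rangle$ obeys $\sigma_s$, and so has a convergent
subsequence. As $X_s$ is $SC$, every infinite subset of $\omega$ therefore has
an infinite subset $N_s$ for which there are a point $q(s)$ and connected sets
$C_n(s)\supset\{x_n(s),q(s)\}$, $n\in N_s$, with $C_n(s)\to q(s)$. Choose the
sets $N_s$ decreasingly along an enumeration of the countable set $T$, and
take an infinite $N\subset\omega$ with $N-N_s$ finite for all $s\in T$. For
$s\in T$ and $n\in N-N_s$ put $C_n(s)=X_s$. For $s\notin T$ put $q(s)=p(s)$
and $C_n(s)=\{p(s)\}$. Then the sets $C_n=\prod_s C_n(s)$, $n\in N$, are
connected and contain $x_n$ and $q$, and $C_n\to q$.

Since they all contain $q$, at most one of them lies in $P$, by (1). For every
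other $n\in N$ the set $f(C_n)$ meets both $V_0$ and $V_1$, hence meets each
in an infinite set by Lemma \ref{inf}. For these $n$ we can thus pick
$z_n\in C_n$ whose images are distinct and lie alternately in $V_0$ and $V_1$.
Then $z_n\to q$, and Lemma \ref{seq} gives
$f(q)\in\overline{V_0}\cap\overline{V_1}=\emptyset$.
\end{proof}

\end{document}
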